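\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\AR}{A_{\mathrm R}}
\newcommand{\AL}{A_{\mathrm L}}
\newcommand{\tR}{\phi_{\mathrm R}}
\newcommand{\tL}{\phi_{\mathrm L}}
\newcommand{\Gq}{\Gamma(\tfrac14)}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\avg}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title{A Uniformly Accurate Analytic Form of the $\B$-statistic\\
for Continuous Gravitational Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $\B$-statistic, the Bayes factor obtained by integrating the
likelihood ratio of a continuous gravitational wave over its four amplitude
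parameters. Its known analytic approximations require a nearly diagonal
parameter-space metric or a loud signal, and have no error bounds. We construct
an explicit sum of $N\ge4$ terms, each containing one complete elliptic
integral, and prove that its relative error is at most
$43(2N+1)e^{-\pi(2N+1)/3}$. The bound holds for all data and all metrics,
including the singular and nearly singular metrics of short observations, where
the approximation of Bero and Whelan fails. Six terms guarantee an accuracy of
$0.07\%$ at every signal-to-noise ratio. We deduce an explicit bound on the
loss of detection power for every signal. We also show that the false-alarm
probability at a large threshold $\tau$ on $\ln[\B(x)/\B(0)]$ is asymptotic to
$e^{-\tau}/\sqrt{\pi\tau}$, uniformly in the metric.
\end{abstract}

\section{Introduction}

Once the phase evolution of a continuous gravitational wave has been specified,
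four amplitude parameters remain unknown. Maximizing the likelihood ratio over
them gives the $\F$-statistic of Jaranowski, Kr\'olak and Schutz \cite{JKS}.
Integrating over them, with an isotropic prior on the source orientation and a
flat prior on the strain, gives the $\B$-statistic of Prix and Krishnan
\cite{PK}, which is motivated by the optimality of Bayes factors \cite{Searle}.
Whelan et al \cite{WPCW} reduced $\B$ to a double integral (see also
\cite{Dergachev}) and evaluated it for a diagonal metric. They and Dhurandhar,
Krishnan and Willis \cite{DKW} found its form at high signal-to-noise ratio
(SNR). Bero and Whelan \cite{BW} expanded $\B$ to first order in the
off-diagonal metric elements. Their formula performs well in simulations of long
observations, but is less powerful than $\F$ for a nearly instantaneous one.

Later closed forms were obtained by changing the statistic. Wette \cite{Wette}
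used a prior which makes the Bayes factor a function of $\F$, Covas and Prix
\cite{CP} kept only the dominant polarization in short segments, and Prix
\cite{Prix} took the weak-signal limit of a half-Gaussian strain prior. The last
of these works identifies the formula of \cite{BW} as the best analytic
approximation to $\B$ itself. In this paper we give an analytic approximation
which reaches any relative accuracy $\epsilon$ with $O(\ln(1/\epsilon))$ terms,
where the number of terms depends on neither the data nor the metric.

Section~\ref{s:formalism} fixes the notation. Section~\ref{s:approx} states the
approximation and its error bound, which are derived in
appendices~\ref{app:transform} and~\ref{app:error}. In
section~\ref{s:evaluation} we examine its accuracy, false-alarm probability and
detection power, and section~\ref{s:conclusions} discusses the scope of the
results. Appendix~\ref{app:earlier} makes contact with earlier approximations.

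\section{Formalism}
\label{s:formalism}

\subsection{Signal Parameters}

The amplitude parameters are the strain $h_0$, the cosine $\chi$ of the
inclination, the polarization angle $\psi$ and the initial phase $\phi_0$. As in
\cite{WPCW,BW}, we trade them for the amplitudes and phases of the two circular
polarizations,
\begin{equation}
  A_{\mathrm{R,L}}=h_0\left(\frac{1\pm\chi}{2}\right)^2,
  \qquad
  \phi_{\mathrm{R,L}}=\phi_0\pm2\psi .
\end{equation}
The signal is a linear combination $\A^\mu h_\mu$ of four known waveforms, with
\begin{equation}
  \{\A^\mu\}=(\AR\cos\tR,\ \AR\sin\tR,\ \AL\cos\tL,\ \AL\sin\tL).
\end{equation}

\subsection{Likelihood Function and Detection Statistics}

Let $x_\mu=(x|h_\mu)$ be the noise-weighted scalar products of the data with
these waveforms. In Gaussian noise the log-likelihood ratio is
\begin{equation}
  \Lambda=\A^\mu x_\mu-\frac12\A^\mu\M_{\mu\nu}\A^\nu,
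  \qquad
  \{\M_{\mu\nu}\}=
  \begin{pmatrix}
    I&0&L&-K\\ 0&I&K&L\\ L&K&J&0\\ -K&L&0&J
  \end{pmatrix}.
\end{equation}
We allow every metric with $I,J>0$ and $K^2+L^2\le IJ$, so the long-wavelength
condition $I=J$ is not needed. The $x_\mu$ are Gaussian with mean
$\M_{\mu\nu}\A^\nu$ and covariance $\M_{\mu\nu}$. They therefore lie in the
range of the metric, which we assume throughout. This is no restriction unless
the metric is singular.

The two standard statistics are $\F=\max_\A\Lambda$ and \cite{PK,WPCW}
\begin{equation}
  \B(x)=\frac{C}{8\pi^2}\int e^{\Lambda}\,
  \frac{d\AR\,d\AL\,d\tR\,d\tL}{\sqrt{\AR\AL}},
\end{equation}
where $C$ is the constant value of the improper prior on $h_0$. We will work
with the complex quantities
\begin{equation}
  z=\begin{pmatrix}\sqrt{I/2}\,\AR e^{i\tR}\\
                   \sqrt{J/2}\,\AL e^{i\tL}\end{pmatrix},
  \qquad
  \xi=\begin{pmatrix}(x_1+ix_2)/\sqrt{2I}\\
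                     (x_3+ix_4)/\sqrt{2J}\end{pmatrix},
  \qquad
  M=\begin{pmatrix}1&\kappa\\ \kappa^*&1\end{pmatrix},
\end{equation}
where $\kappa=(L+iK)/\sqrt{IJ}$. Then
$\Lambda=2\Real(z^\dagger\xi)-z^\dagger Mz$ and
\begin{equation}
  \label{e:b}
  \B(x)=\frac{C\,\Gq^2}{2^{5/2}(IJ)^{1/4}}\,b(\xi),
  \qquad
  b(\xi)=\frac{1}{\pi^2\Gq^2}\int_{\mathbb C^2}
  \frac{e^{\Lambda}\,d^4z}{\abs{z_1z_2}^{3/2}} .
\end{equation}
The function to be approximated is $b$. Define
\begin{equation}
  \delta=\sqrt{1-\frac{K^2+L^2}{IJ}},
  \qquad
  y_-=\min_j\abs{\xi_j}^2,
  \qquad
  y_+=\max_j\abs{\xi_j}^2 .
\end{equation}
A diagonal metric has $\delta=1$ and a singular one has $\delta=0$. The numbers
$\abs{\xi_j}^2$ are the maxima of $\Lambda$ over signals of a single circular
polarization, so $0\le y_-\le y_+\le\F$. For $\delta>0$ the maximum-likelihood
point is $\hat z=M^{-1}\xi$, and completing the square gives
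\begin{equation}
  \label{e:F}
  \F=\xi^\dagger M^{-1}\xi
  =\abs{\xi_2}^2+\delta^2\abs{\hat z_1}^2
  =\abs{\xi_1}^2+\delta^2\abs{\hat z_2}^2 .
\end{equation}
For $\delta=0$ we have $\F=y_+=y_-$.

The data can be represented as $\xi=M^{1/2}n$, where $n=s+\eta$. Here $s$ is
$M^{1/2}$ times the true value of $z$, and the noise $\eta\in\mathbb C^2$ has
density $\pi^{-2}e^{-\abs{\eta}^2}$. To carry out the $h_0$ and $\phi_0$
integrals, as in \cite{WPCW}, put $z=\rho\,\omega/\sqrt{\omega^\dagger M\omega}$
with $\abs{\omega}=1$, and let $p=M^{1/2}\omega/\abs{M^{1/2}\omega}$. Then
\begin{equation}
  \label{e:polar}
  \frac{d^4z}{\abs{z_1z_2}^{3/2}}
  =\frac{d\rho\,d\omega}
  {\abs{\omega_1\omega_2}^{3/2}\sqrt{\omega^\dagger M\omega}},
  \qquad
  \Lambda=2\rho\Real(p^\dagger n)-\rho^2 .
\end{equation}
The angular measure has total mass proportional to $b(0)$, which is finite by
\eqref{e:Z} below. After normalization it defines a probability distribution for
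the unit vector $p$, which depends only on the metric. Averaging over the
overall phase of $\omega$ produces a Bessel function, and termwise integration
gives
\begin{equation}
  \frac{2}{\sqrt\pi}\int_0^\infty e^{-\rho^2}I_0(2\rho\sqrt t)\,d\rho
  ={}_1F_1(\tfrac12,1,t)
  =\int_0^1\frac{e^{vt}\,dv}{\pi\sqrt{v(1-v)}}\equiv\Phi(t).
\end{equation}
Hence the normalized statistic $\ell=\ln[\B(x)/\B(0)]$ satisfies
\begin{equation}
  \label{e:mixture}
  e^{\ell(n)}=\avg{\Phi\bigl(\lvert p^\dagger n\rvert^2\bigr)}_p
  =\avg{e^{v\lvert p^\dagger n\rvert^2}}_{p,v},
\end{equation}
where $v$ has the arcsine density above. Maximizing $\Lambda$ over $\rho$ and
the phase of $\omega$ shows that $\lvert p^\dagger n\rvert^2\le\F$.

\section{A uniform approximation to the $\B$-statistic}
\label{s:approx}

The only special function we need is the complete elliptic integral
\begin{equation}
  \label{e:g}
  g(q)={}_2F_1\!\left(\frac12,\frac12;1;\frac{1-q}{2}\right)
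  =\frac2\pi\int_0^{\pi/2}
  \frac{d\theta}{\sqrt{1-\frac12(1-q)\sin^2\theta}},
\end{equation}
which is the reciprocal of the arithmetic-geometric mean of $1$ and
$\sqrt{(1+q)/2}$. Taking the principal value of each power, define
\begin{equation}
  \label{e:Dq}
  D(w)=\frac{1}{w^{1/2}(w-y_-)^{1/4}(w-y_+)^{1/4}},
  \qquad
  q(w)=\frac{\delta\,w^{1/2}(w-\F)^{1/2}}{(w-y_-)^{1/2}(w-y_+)^{1/2}} .
\end{equation}
We show in appendix~\ref{app:transform} that
\begin{equation}
  \label{e:exact}
  b=\frac{1}{2\pi i}\int e^{w}S(w)\,dw,
  \qquad
  S(w)=D(w)\,g(q(w)),
\end{equation}
where the path is a parabola running counterclockwise around $(-\infty,\F]$.

Inverse Laplace transforms of this kind are also used for integrals over spheres
in directional statistics \cite{KW}. They can be evaluated by Talbot's method
\cite{Talbot}, and we adopt the parabola and step size of Weideman and Trefethen
\cite{WT}. A direct application of that method to \eqref{e:exact}, however, has
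unbounded relative error for any fixed number of nodes
(appendix~\ref{app:earlier}). The reason is that its error scales with $e^\F$,
while $b$ can be exponentially smaller when the metric is nearly singular.

We therefore split the transform as
\begin{equation}
  \label{e:split}
  S=S_0+R,
  \qquad
  S_0(w)=g(0)D(w),
  \qquad
  R(w)=D(w)\,[g(q(w))-g(0)] .
\end{equation}
The part $S_0$ is analytic to the right of $y_+$, so it can be given its own
parabola, with focus at $y_+$. The remainder $R$ needs a parabola with focus at
$\F$, but it carries a factor of $\delta$ which offsets the factor $e^\F$ in the
error. The split is related in spirit to Fairhurst's approximation for compact
binaries \cite{Fairhurst}, which adds a circularly polarized contribution to one
from the likelihood peak.

For an integer $N$, set
\begin{equation}
  \label{e:nodes}
  a=\sqrt{\frac{\pi(2N+1)}{24}},
  \qquad
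  \zeta_k=a\left(1+3i\,\frac{2k+1}{2N+1}\right).
\end{equation}
Our approximation is
\begin{equation}
  \label{e:bN}
  \boxed{\;
  b_N=\frac{1}{2a}\Real\sum_{k=0}^{N-1}\zeta_k\,e^{\zeta_k^2}
  \left[e^{y_+}S_0(y_++\zeta_k^2)+e^{\F}R(\F+\zeta_k^2)\right]\;}
\end{equation}
and $\B_N$ is defined by putting $b_N$ in place of $b$ in \eqref{e:b}. The main
result, proved in appendix~\ref{app:error}, is that \emph{for every $N\ge4$,
every metric and all data,}
\begin{equation}
  \label{e:main}
  \boxed{\;
  \abs{\frac{\B_N(x)}{\B(x)}-1}\le\epsilon_N
  \equiv43\,(2N+1)\,e^{-\pi(2N+1)/3}\;}
\end{equation}

Two limiting cases of \eqref{e:exact} are immediate. For $x=0$ we have
$S(w)=g(\delta)/w$, so
\begin{equation}
  \label{e:B0}
  \B(0)=\frac{C\,\Gq^2}{2^{5/2}(IJ)^{1/4}}\,g(\delta).
\end{equation}
This is the first-order normalization of \cite{BW} multiplied by $g(\delta)$,
which ranges from $g(1)=1$ to $g(0)\approx1.18$. For a singular metric, $R$
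vanishes and $b=g(0)\Phi(\F)$, so that $\B$ and $\F$ define the same test.

\section{Evaluation of Approximation}
\label{s:evaluation}

\subsection{Accuracy of Statistic Values}

Some values of the bound \eqref{e:main}, rounded upward, are
\begin{center}
\begin{tabular}{c|ccccc}
$N$ & 4 & 5 & 6 & 8 & 10\\ \hline
$\epsilon_N$ & $3.2\times10^{-2}$ & $4.8\times10^{-3}$ & $6.9\times10^{-4}$
& $1.4\times10^{-5}$ & $2.6\times10^{-7}$
\end{tabular}
\end{center}
They apply equally to the three scenarios of \cite{BW}, which have
$\delta\approx0.98$, $0.87$ and $0.14$. The last is the two-detector snapshot in
which the first-order formula breaks down. For comparison, that formula uses
four confluent hypergeometric functions, and the reference values in \cite{BW}
use 3000 integration points each.

No dependence on the SNR is hidden in the cost of evaluating $g$. We show in
appendix~\ref{app:error} that all of its arguments in \eqref{e:bN} lie in the
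fixed half-disc $\Real q\ge0$, $\abs q\le\sqrt{10}$. To avoid overflow, $e^\F$
can be taken outside the sum. To avoid cancellation at small $\abs q$, the
difference $g(q)-g(0)$ should be computed from the series
$g(q)=\sum_jc_jq^j$. Identity (15.1.24) of \cite{AS} and the hypergeometric
differential equation give
\begin{equation}
  \label{e:coeffs}
  c_0=\frac{\sqrt\pi}{\Gamma(\frac34)^2},
  \qquad
  c_1=-\frac{2\sqrt\pi}{\Gq^2},
  \qquad
  c_{j+2}=\frac{(j+\frac12)^2}{(j+1)(j+2)}\,c_j .
\end{equation}

In what follows we write $\ell_N=\ln[\B_N(x)/\B(0)]$, with the exact
normalization \eqref{e:B0}. By \eqref{e:main},
\begin{equation}
  \label{e:logerr}
  \ln(1-\epsilon_N)\le\ell_N-\ell\le\ln(1+\epsilon_N).
\end{equation}

\subsection{False-Alarm Probability}

Let $\alpha(\tau)$ be the probability that $\ell>\tau>0$ in pure noise. In
\cite{BW} this was estimated by simulation for each metric. We now bound it
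independently of the metric. Let $\Psi(t)={}_1F_1(\frac12,2,t)$, define $t_0$ by
$\Phi(t_0)=e^\tau$, and put $r=e^{-\tau-t_0}\Psi(t_0)$. Then \emph{for every
metric and every $t_1>0$,}
\begin{equation}
  \label{e:fabounds}
  (1+t_0)\,e^{-t_1}\left[e^{-\tau}\Psi(t_1)-1\right]
  \le\alpha(\tau)\le r\,(1-\ln r).
\end{equation}

To see this, write the noise as $\eta=\sqrt X\,\hat n$. The unit vector $\hat n$
is uniformly distributed and independent of $X$, and
$\Pr(X>t)=(1+t)e^{-t}$. By \eqref{e:mixture}, the function
$Y(t,\hat n)=e^{\ell(\sqrt t\,\hat n)}$ is an average of exponentials $e^{ct}$
with $0\le c\le1$. Thus $e^{-t}Y$ is nonincreasing in $t$, and for almost every
$\hat n$ the function $Y$ increases strictly from $1$ to infinity. Also
$Y\le\Phi(t)$. Since $\lvert p^\dagger\hat n\rvert^2$ is uniform on $[0,1]$ for
each $p$,
\begin{equation}
  \label{e:avgY}
  \avg{Y(t,\hat n)}_{\hat n}=\int_0^1\Phi(ct)\,dc=\Psi(t),
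\end{equation}
whatever the metric. (Up to a constant, $\Psi(\F)$ is the flat-prior statistic
of \cite{Wette}.) Let $t_*(\hat n)\ge t_0$ be the solution of $Y=e^\tau$, so
that
\begin{equation}
  \label{e:alpha}
  \alpha(\tau)=\avg{(1+t_*)\,e^{-t_*}}_{\hat n}.
\end{equation}
The monotonicity of $e^{-t}Y$ gives
\begin{equation}
  e^{-t_1}\left[e^{-\tau}Y(t_1,\hat n)-1\right]
  \le e^{-t_*}\le e^{-\tau-t_0}\,Y(t_0,\hat n),
\end{equation}
where for $t_*>t_1$ the first inequality holds because its left side is
negative. Averaging the first inequality with \eqref{e:avgY}, and using
$t_*\ge t_0$ in \eqref{e:alpha}, yields the lower bound in \eqref{e:fabounds}.
Averaging the second gives $\avg{e^{-t_*}}\le r\le1$. The function $u(1-\ln u)$
is increasing and concave on $(0,1]$, so Jensen's inequality applied to
\eqref{e:alpha} yields the upper bound.

By (13.5.1) of \cite{AS}, $\Phi(t)$ and $\Psi(t)$ equal $e^t/\sqrt{\pi t}$ and
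$e^t/\sqrt{\pi t^3}$ respectively, up to factors $1+O(1/t)$. Hence
$t_0=\tau+O(\ln\tau)$. With $t_1=\tau+3\ln\tau$ the two sides of
\eqref{e:fabounds} agree to leading order, and
\begin{equation}
  \label{e:fa}
  \alpha(\tau)=\frac{e^{-\tau}}{\sqrt{\pi\tau}}
  \left[1+O\!\left(\frac{\ln\tau}{\tau}\right)\right]
  \qquad(\tau\to\infty),
\end{equation}
with an absolute implied constant. Asymptotic relations between Bayes factors
and $p$-values have been studied in a general setting by Robnik and Seljak
\cite{RS}. The additional content here is the pair of finite-threshold bounds
and the uniformity as the metric becomes singular. By \eqref{e:logerr}, the
false-alarm probability of the test $\ell_N>\tau$ lies between
$\alpha(\tau-\ln(1-\epsilon_N))$ and $\alpha(\tau-\ln(1+\epsilon_N))$.

\subsection{Detection Probability}

Fix a threshold $\tau>0$, a metric, and any values of $\chi$, $\psi$ and
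$\phi_0$. Let $P(h_0)$ be the detection probability of the exact test
$\ell>\tau$, and let $P_N(h_0)$ be that of the test
$\ell_N>\tau+\ln(1+\epsilon_N)$. By \eqref{e:logerr}, the second test has a
false-alarm probability no larger than the first. Define
\begin{equation}
  \Delta=\ln\frac{1+\epsilon_N}{1-\epsilon_N},
  \qquad
  \lambda=\sqrt{1+\Delta/\tau}.
\end{equation}
Then \emph{for every $h_0$,}
\begin{equation}
  \label{e:roc}
  P_N(\lambda h_0)\ge P(h_0)-\frac{4}{e^2}\,\frac{\Delta}{\tau}.
\end{equation}

Indeed, Jensen's inequality in \eqref{e:mixture} gives
$\ell(\lambda n)\ge\lambda^2\ell(n)$. Let $s$ be the signal vector at strain
$h_0$. If $\ell(s+\eta/\lambda)>\tau$, then $\ell(\lambda s+\eta)>\tau+\Delta$,
and \eqref{e:logerr} shows that the approximate test detects the signal of
strain $\lambda h_0$. Therefore
$P_N(\lambda h_0)\ge\Pr[\ell(s+\eta/\lambda)>\tau]$. This probability differs
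from $P(h_0)$ by at most the total variation distance between $\eta$ and
$\eta/\lambda$. The ratio of their densities is monotone in $\abs\eta^2$, so the
distance is
\begin{equation}
  \sup_{t>0}\int_t^{\lambda^2t}Xe^{-X}\,dX
  \le\left(\sup_{X>0}X^2e^{-X}\right)\ln\lambda^2
  \le\frac{4}{e^2}\,\frac{\Delta}{\tau},
\end{equation}
which proves \eqref{e:roc}.

For example, take $N=6$ and $\tau\ge5$. Raising the strain by $0.014\%$ then
brings the detection probability to at least that of the exact $\B$-statistic
minus $1.6\times10^{-4}$. Since \eqref{e:roc} holds signal by signal, it also
holds after averaging over any source population.

\section{Conclusions}
\label{s:conclusions}

We have obtained an analytic approximation \eqref{e:bN} to the $\B$-statistic
whose relative error decreases exponentially with the number of terms, uniformly
over data and metrics. It removes the restriction of \cite{BW} to small $K$ and
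$L$, so a single formula now covers long observations, short segments and single
instants. Its inputs are the metric, the $\F$-statistic, and the two
circular-polarization statistics $y_\pm$, all of which come from the usual four
matched filters. Its power is tied to that of the exact statistic by
\eqref{e:roc}, and \eqref{e:fabounds} supplies conservative thresholds which are
valid over the whole sky. In a semicoherent sum of $\ell_N$ over
$N_{\mathrm{seg}}$ segments the total error is at most
$N_{\mathrm{seg}}\abs{\ln(1-\epsilon_N)}$, so $N$ need only grow as
$\ln N_{\mathrm{seg}}$.

These results assume Gaussian noise and the flat strain prior of \cite{PK}. They
do not cover the half-Gaussian prior of \cite{Prix} at finite width, and they do
not imply that $\B$ is the best statistic for a population of very weak signals.
The bounds refer to exact arithmetic and their constants have not been
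optimized. We have performed no simulations or timing measurements.

\appendix

\section{Form and Behavior of the Transform}
\label{app:transform}

Let $G$ be a positive semidefinite Hermitian $2\times2$ matrix with positive
diagonal elements. The average of $e^{-2\Real(G_{12}z_1^*z_2)}$ over the phases
of $z_1$ and $z_2$ is $\sum_j\abs{G_{12}z_1z_2}^{2j}/(j!)^2$. All terms are
nonnegative, and
\begin{equation}
  \int_{\mathbb C}\abs{z_1}^{2j-3/2}e^{-G_{11}\abs{z_1}^2}\,d^2z_1
  =\pi\,\Gamma(j+\tfrac14)\,G_{11}^{-j-1/4}.
\end{equation}
Integrating term by term therefore gives
\begin{equation}
  \label{e:Z}
  \begin{split}
  Z(G)&\equiv\frac{1}{\pi^2\Gq^2}
  \int\frac{e^{-z^\dagger Gz}\,d^4z}{\abs{z_1z_2}^{3/2}}
  =\frac{1}{(G_{11}G_{22})^{1/4}}\,
  {}_2F_1\!\left(\frac14,\frac14;1;\frac{\abs{G_{12}}^2}{G_{11}G_{22}}\right)\\
  &=\frac{1}{(G_{11}G_{22})^{1/4}}\,
  g\!\left(\sqrt{\frac{\det G}{G_{11}G_{22}}}\right).
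  \end{split}
\end{equation}
The last step is the quadratic transformation
${}_2F_1(\frac14,\frac14;1;1-q^2)={}_2F_1(\frac12,\frac12;1;\frac{1-q}2)$ for
$0\le q\le1$, a case of (15.3.22) of \cite{AS}. The series converges also when
$\det G=0$. In particular $b(0)=Z(M)=g(\delta)$.

Let $\mu$ be $b(0)$ times the distribution of $t=v\lvert p^\dagger n\rvert^2$ in
\eqref{e:mixture}. It is a positive measure on $[0,\F]$, and
$b=\int e^t\,d\mu(t)$. For real $w>\F$, the average over $v$ gives
\begin{equation}
  \int\frac{d\mu(t)}{w-t}
  =\frac{b(0)}{w}
  \avg{\left(1-\frac{\lvert p^\dagger n\rvert^2}{w}\right)^{-1/2}}_p
  =\frac1w\,Z\!\left(M-\frac{\xi\xi^\dagger}{w}\right).
\end{equation}
The second equality follows by doing the $\rho$ integral in the coordinates
\eqref{e:polar}, because the matrix $G=M-\xi\xi^\dagger/w$ has
$z^\dagger Gz=\rho^2(1-\lvert p^\dagger n\rvert^2/w)\ge0$. For this matrix,
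\begin{equation}
  G_{11}G_{22}=\frac{(w-y_-)(w-y_+)}{w^2},
  \qquad
  \det G=\delta^2\left(1-\frac{\F}{w}\right).
\end{equation}
Thus $q(w)^2=\det G/(G_{11}G_{22})\le1$ for real $w>\F$, and \eqref{e:Z} becomes
\begin{equation}
  \label{e:stieltjes}
  \int\frac{d\mu(t)}{w-t}=D(w)\,g(q(w))=S(w).
\end{equation}

To continue this identity to complex $w$, take $\Imag w>0$. Denote the arguments
of $w$, $w-y_-$, $w-y_+$ and $w-\F$ by
$0<\theta_0\le\theta_-\le\theta_+\le\theta_\F<\pi$. If $\delta>0$, then
\begin{equation}
  2\arg q(w)=(\theta_\F-\theta_+)-(\theta_--\theta_0)\in(-\pi,\pi).
\end{equation}
The lower half-plane follows by conjugation, and $q=0$ if $\delta=0$. Hence
$\Real q(w)\ge0$ on $\mathbb C\setminus(-\infty,\F]$. Since $g$ is analytic for
$\Real q>-1$, \eqref{e:stieltjes} holds throughout this slit plane. Cauchy's
formula for $e^t$ now gives \eqref{e:exact}.

For $\Real q\ge0$, the expression under the square root in \eqref{e:g} has
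modulus at least its value at $q=0$. Differentiating under the integral shows
that $\abs{g'(q)}\le\abs{g'(0)}$, so $\abs{g(q)-g(0)}\le\abs{c_1q}$. With
\eqref{e:coeffs}, this bounds the remainder in \eqref{e:split} on the whole slit
plane:
\begin{equation}
  \label{e:Rbound}
  \abs{R(w)}\le\frac{2\sqrt\pi}{\Gq^2}\,
  \frac{\delta\,\abs{w-\F}^{1/2}}{\abs{w-y_-}^{3/4}\abs{w-y_+}^{3/4}} .
\end{equation}

The part $S_0$ is also the transform of a positive measure. We use the standard
Dirichlet average, or Feynman parameter formula \cite{Carlson}: if $\{v_j\}$ has
the Dirichlet distribution with parameters $\{\gamma_j\}$, then for $d_j>0$,
\begin{equation}
  \label{e:feynman}
  \avg{\Bigl(\sum_jv_jd_j\Bigr)^{-\sum_j\gamma_j}}=\prod_jd_j^{-\gamma_j}.
\end{equation}
Let $(v_0,v_-,v_+)$ have parameters $(\frac12,\frac14,\frac14)$, and let $\mu_0$
be $g(0)$ times the distribution of $t=v_-y_-+v_+y_+\in[0,y_+]$. Taking
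$\{d_j\}=(w,w-y_-,w-y_+)$ and continuing analytically to
$\mathbb C\setminus(-\infty,y_+]$, we obtain
\begin{equation}
  \label{e:mu0}
  S_0(w)=\int\frac{d\mu_0(t)}{w-t}.
\end{equation}
We write $b_{\mathrm c}=\int e^t\,d\mu_0(t)$ for the corresponding part of $b$.

\section{Derivation of Error Bound}
\label{app:error}

We will bound the quadrature errors in terms of $b$, $b_{\mathrm c}$ and the two
elementary quantities
\begin{subequations}
\begin{align}
  U&=\frac{\delta\,e^{\F}}{\Gq^2\,(1+\F-y_-)^{3/4}(1+\F-y_+)^{3/4}},\\
  V&=\frac{g(0)\,e^{y_+}}{\Gq\,(1+y_+)^{1/2}(1+y_+-y_-)^{1/4}} .
\end{align}
\end{subequations}
The uniformity of the result comes from the inequalities
\begin{equation}
  \label{e:lower}
  U\le b,
  \qquad
  V\le b_{\mathrm c}\le14.2\,b,
\end{equation}
which we establish first.

\subsection{Lower Bounds}

The inequality $U\le b$ is trivial for $\delta=0$. For $\delta>0$, completing
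the square in \eqref{e:b} gives
\begin{equation}
  \label{e:gauss}
  b=\frac{e^\F}{\Gq^2\,\delta^2}\avg{\abs{z_1z_2}^{-3/2}},
\end{equation}
where $z$ is complex Gaussian with mean $\hat z$ and covariance $M^{-1}$. By
\eqref{e:F},
\begin{equation}
  \avg{\abs{z_1}^2}=\delta^{-2}+\abs{\hat z_1}^2
  =\delta^{-2}\bigl(1+\F-\abs{\xi_2}^2\bigr),
\end{equation}
and likewise with the indices exchanged. The function $(X_1X_2)^{-3/4}$ is
convex on the positive quadrant, since its logarithm is. Jensen's inequality
with $X_j=\abs{z_j}^2$ then gives $U\le b$.

For $V\le b_{\mathrm c}$, write the Dirichlet variables as $v_0=\beta u$ and
$v_-=(1-\beta)u$. Here $u\sim\mathrm{Beta}(\frac34,\frac14)$ and
$\beta\sim\mathrm{Beta}(\frac12,\frac14)$ are independent. Then
\begin{equation}
  b_{\mathrm c}=g(0)\,e^{y_+}\avg{e^{-cu}}_{u,\beta},
  \qquad
  c=\beta y_++(1-\beta)(y_+-y_-)\ge0 .
\end{equation}
Consider on $u>0$ the function
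\begin{equation}
  d(u)=\frac{u^{-1/4}\left[(1-u)^{-3/4}\,\mathbf 1_{u<1}-e^{-u}\right]}
  {\Gamma(\frac34)\,\Gq},
\end{equation}
whose first term is the density of $u$. It is positive for $u<1$ and negative
for $u>1$, and its integral is $1-1/\Gq>0$. Thus
$d(u)(e^{-cu}-e^{-c})\ge0$, which implies $\int_0^\infty d(u)e^{-cu}\,du\ge0$.
In other words,
\begin{equation}
  \avg{e^{-cu}}_u\ge\frac{(1+c)^{-3/4}}{\Gq}.
\end{equation}
By \eqref{e:feynman}, the average of $(1+c)^{-3/4}$ over $\beta$ is
$(1+y_+)^{-1/2}(1+y_+-y_-)^{-1/4}$. This proves $V\le b_{\mathrm c}$.

\subsection{Bounds on the Parabolas}

Let $\Real\zeta>0$ and $\sigma=\abs\zeta/\Real\zeta$. For $t\ge0$,
\begin{equation}
  \label{e:sector}
  \abs{\zeta^2+t}\ge\abs\zeta\Real\left(\zeta+\frac t\zeta\right)
  =\frac{\abs\zeta^2+t}{\sigma}.
\end{equation}
One consequence is
$\abs{q(\F+\zeta^2)}\le\sigma\,q(\F+\abs\zeta^2)\le\sigma$. The nodes used in
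\eqref{e:bN} have $\sigma<\sqrt{10}$, which gives the half-disc quoted in
section~\ref{s:evaluation}. For $\abs\zeta\ge1$, inserting \eqref{e:sector} into
\eqref{e:Rbound} and \eqref{e:Dq} gives
\begin{subequations}
\label{e:H}
\begin{align}
  \label{e:HR}
  e^{\F}\abs{\zeta R(\F+\zeta^2)}
  &\le2\sqrt\pi\,(\Real\zeta)^2\,\sigma^{7/2}\,U,\\
  e^{y_+}\abs{\zeta S_0(y_++\zeta^2)}
  &\le\Gq\,(\Real\zeta)^{1/2}\,\sigma^{5/4}\,V .
\end{align}
\end{subequations}

From here on $u=\Imag\zeta$. On any vertical line in the right half-plane,
Cauchy's formula in the variable $\zeta^2$ reads
\begin{equation}
  \label{e:cauchy}
  e^{-t}=\frac1\pi\int_{-\infty}^{\infty}f_t(\zeta)\,du,
  \qquad
  f_t(\zeta)=\frac{\zeta e^{\zeta^2}}{\zeta^2+t},
  \qquad t\ge0 .
\end{equation}
Replace $t$ by $\F-t$ and integrate against $\mu-\mu_0$, whose transform is $R$.
The integrals may be exchanged by \eqref{e:sector}, and we get
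\begin{equation}
  b-b_{\mathrm c}
  =\frac1\pi\int_{-\infty}^\infty e^{\F+\zeta^2}\zeta R(\F+\zeta^2)\,du .
\end{equation}
On the line $\Real\zeta=1$, the bound \eqref{e:HR} yields
\begin{equation}
  \label{e:diff}
  \abs{b-b_{\mathrm c}}
  \le2e\,U\int_{-\infty}^\infty(1+u^2)^{7/4}\,\frac{e^{-u^2}du}{\sqrt\pi}
  \le2e\left(\frac{11}{4}\right)^{7/8}U\le13.2\,U .
\end{equation}
Here we used Jensen's inequality and the fact that $(1+u^2)^2$ has mean $11/4$
under this Gaussian weight. Since $U\le b$, it follows that
$b_{\mathrm c}\le14.2\,b$, which completes \eqref{e:lower}.

\subsection{Quadrature Error}

We use the residue form of the trapezoidal-rule error, a standard technique
reviewed in \cite{TW}. Put $\Omega=8a^2=\pi(2N+1)/3$. For $N\ge4$ we have
$\Omega\ge3\pi$ and $a^2\ge3\pi/8>1$. Extended to all integers $k$, the nodes
\eqref{e:nodes} are $\zeta_k=a+i\pi(2k+1)/(8a)$. They are the poles of
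\begin{equation}
  E(\zeta)=\frac{1}{1+e^{8a\zeta-\Omega}},
\end{equation}
each with residue $-1/(8a)$. The function $f_t$ is odd and has residue
$e^{-t}/2$ at each of $\pm i\sqrt t$. For $t=0$ these two poles merge into one
of residue $1$.

Integrate $f_tE$ around the strip $\abs{\Real\zeta}\le4a$, closing the contour
with horizontal segments midway between nodes. On those segments $\abs E\le1$,
so their contribution vanishes as they recede. Reflecting the left edge onto the
right edge, we find
\begin{equation}
  \frac1{4a}\sum_{k\in\mathbb Z}f_t(\zeta_k)
  =e^{-t}\bigl[E(i\sqrt t)+E(-i\sqrt t)\bigr]
  -\frac1\pi\int_{\Real\zeta=4a}f_t(\zeta)\,[E(\zeta)+E(-\zeta)]\,du .
\end{equation}
By \eqref{e:cauchy} we may subtract $1$ from both square brackets. Thus
\begin{equation}
  \label{e:trap}
  \frac1{4a}\sum_{k\in\mathbb Z}f_t(\zeta_k)
  =e^{-t}\,W(i\sqrt t)-\frac1\pi\int_{\Real\zeta=4a}f_t(\zeta)W(\zeta)\,du,
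\end{equation}
where
\begin{equation}
  W(\zeta)=E(\zeta)+E(-\zeta)-1
  =\frac{\sinh\Omega}{\cosh\Omega+\cosh8a\zeta}.
\end{equation}
On the imaginary axis $W$ lies between $\tanh(\Omega/2)$ and $\coth(\Omega/2)$,
so $\abs{W-1}\le2/(e^\Omega-1)\le2.001\,e^{-\Omega}$. On the line
$\Real\zeta=4a$,
\begin{equation}
  \abs W\le\frac{\sinh\Omega}{\sinh4\Omega-\cosh\Omega}\le e^{-3\Omega},
  \qquad
  \bigl\lvert e^{\zeta^2}\bigr\rvert=e^{2\Omega-u^2}.
\end{equation}
The nodes omitted from \eqref{e:bN} are $\zeta_{N+j}$ with $j\ge0$, and their
conjugates. Since $\Imag\zeta_{N+j}=3a+j\pi/(4a)$, they satisfy
\begin{equation}
  \label{e:tail}
  \bigl\lvert e^{\zeta_{N+j}^2}\bigr\rvert\le e^{-\Omega-3\pi j/2},
  \qquad
  \sigma\le\sqrt{10}\left(1+\frac{2j}{2N+1}\right)\le\sqrt{10}\,e^{2j/9}.
\end{equation}

Now let $m$ be a finite real measure on $[0,w_0]$ with transform
$T(w)=\int dm(t)/(w-t)$, and define
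\begin{equation}
  \Q[T;w_0]=\frac{e^{w_0}}{2a}\Real\sum_{k=0}^{N-1}
  \zeta_ke^{\zeta_k^2}\,T(w_0+\zeta_k^2),
  \qquad
  H(\zeta)=e^{w_0}\abs{\zeta\,T(w_0+\zeta^2)} .
\end{equation}
Replace $t$ by $w_0-t$ in \eqref{e:trap}, multiply by $e^{w_0}$, integrate
against $m$, and pair $\zeta_k$ with $\zeta_{-1-k}=\zeta_k^*$. The estimates
above give
\begin{multline}
  \label{e:master}
  e^{\Omega}\abs{\Q[T;w_0]-\int e^t\,dm}
  \le2.001\int e^t\,d\abs m\\
  +\frac1\pi\int_{-\infty}^\infty e^{-u^2}H(4a+iu)\,du
  +\frac1{2a}\sum_{j\ge0}e^{-3\pi j/2}H(\zeta_{N+j}).
\end{multline}

Our approximation is $b_N=\Q[S_0;y_+]+\Q[R;\F]$. We apply \eqref{e:master} with
$m=\mu_0$ and with $m=\mu-\mu_0$, and bound $H$ by \eqref{e:H}. On the line
$\Real\zeta=4a$ we have $\sigma^{5/4}\le\sigma^{7/2}\le e^{7u^2/(64a^2)}$, and
\begin{equation}
  \int_{-\infty}^\infty e^{-u^2+7u^2/(64a^2)}\,du
  \le\sqrt\pi\left(1-\frac{7}{24\pi}\right)^{-1/2}\le1.05\sqrt\pi .
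\end{equation}
In the sum over $j$, \eqref{e:tail} leaves a geometric series bounded by
$(1-e^{7/9-3\pi/2})^{-1}\le1.02$. For $R$, the last two terms of
\eqref{e:master} are therefore at most
\begin{equation}
  \left(1.05\cdot32\,a^2+1.02\cdot10^{7/4}\sqrt\pi\,a\right)U
  \le(33.6\,a^2+102\,a)\,U .
\end{equation}
For $S_0$, using $\Gq<3.626$, they are at most
\begin{equation}
  \Gq\left(1.05\,\frac{2a^{1/2}}{\sqrt\pi}
  +1.02\,\frac{10^{5/8}}{2a^{1/2}}\right)V
  \le(4.3\,a^{1/2}+7.8\,a^{-1/2})\,V .
\end{equation}
Since $\abs{\mu-\mu_0}\le\mu+\mu_0$, the two contributions from the first term
of \eqref{e:master} add up to at most $2.001(b+2b_{\mathrm c})$. Adding
everything and using \eqref{e:lower}, we arrive at
\begin{equation}
  e^{\Omega}\,\frac{\abs{b_N-b}}{b}
  \le59+33.6\,a^2+102\,a+62\,a^{1/2}+111\,a^{-1/2}.
\end{equation}
At $N=4$ the right side is less than $381$, and hence less than $43\cdot9$. Its
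ratio to $a^2$ decreases with $a$, and $a^2$ is proportional to $2N+1$. It is
therefore less than $43(2N+1)$ for all $N\ge4$, which proves \eqref{e:main}.

\section{Relationship to Earlier Approximations}
\label{app:earlier}

The high-SNR approximation of \cite{WPCW,DKW} amounts to replacing $z$ by
$\hat z$ in \eqref{e:gauss}. By \eqref{e:F}, this gives
\begin{equation}
  b\approx\frac{\delta\,e^\F}{\Gq^2\,(\F-y_-)^{3/4}(\F-y_+)^{3/4}},
\end{equation}
which diverges when the maximum-likelihood signal is circularly polarized.
Adding $1$ to each of $\F-y_\pm$ turns it into the lower bound $U$, which is
valid for all data.

In the present notation, the formula of \cite{BW} is
\begin{equation}
  \ell_{\mathrm{BW}}
  =\varphi(\abs{\hat z_1}^2)+\varphi(\abs{\hat z_2}^2)
  +2\Real(\kappa\hat z_1^*\hat z_2)
  \Bigl\{1-\bigl[1-\varphi'(\abs{\hat z_1}^2)\bigr]
  \bigl[1-\varphi'(\abs{\hat z_2}^2)\bigr]\Bigr\},
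\end{equation}
with $\varphi(t)=\ln{}_1F_1(\frac14,1,t)$. Its error is unbounded even at fixed
$\F$. To see this, take $\kappa\in(0,1)$ and $n=\sqrt{\F/2}\,(1,-1)$ with
$\F>0$, so that
\begin{equation}
  \label{e:family}
  y_\pm=\frac{(1-\kappa)\F}{2},
  \qquad
  \abs{\hat z_1}^2=\abs{\hat z_2}^2=\frac{\F}{2(1-\kappa)} .
\end{equation}
As $\kappa\to1$ we have $U\to0$ and $b_{\mathrm c}\to g(0)$. Hence $b\to g(0)$
by \eqref{e:diff}, and $\ell\to0$. On the other hand, (13.5.1) of \cite{AS}
gives $\varphi(t)=t-\frac34\ln t+O(1)$ and $1-\varphi'(t)=O(1/t)$ for large $t$.
Therefore
\begin{equation}
  \ell_{\mathrm{BW}}=\frac32\ln(1-\kappa)+O(1)\longrightarrow-\infty .
\end{equation}
This is consistent with the finding in \cite{BW} that, for a nearly singular
metric, most noise realizations are ranked below $x=0$.

The same family shows why the split \eqref{e:split} is needed. As $\kappa\to1$
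in \eqref{e:family}, $S(w)\to g(0)/w$, so the rule with a single parabola gives
\begin{equation}
  \frac{\Q[S;\F]}{b}\longrightarrow
  \frac{e^{\F}}{2a}\Real\sum_{k=0}^{N-1}
  \frac{\zeta_ke^{\zeta_k^2}}{\F+\zeta_k^2}.
\end{equation}
The limit is $e^\F$ times a nonzero rational function of $\F$. It is therefore
unbounded in $\F$ for every fixed $N$.

\end{document}
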